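\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ur}{\underline r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Milstein schemes with irregular drift]{On Milstein approximations with super-linear coefficients: order one without regularity of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study explicit Milstein schemes for monotone stochastic differential equations (SDEs) with super-linear drift and diffusion coefficients, in any dimension, when the drift need not be continuous. The noise may be degenerate, provided that it acts in the directions in which the drift is irregular. We prove that the tamed scheme of Kumar and Sabanis has strong order $(3+\alpha)/4$ for $\alpha$-H\"older drift, $0\le\alpha\le1$, and that an adaptive variant has order one with no regularity of the drift at all. Both orders are optimal. Without the condition on the noise, order one is impossible for every method and every $\alpha<1$.

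\noindent{\it AMS subject classifications}: Primary 60H35; secondary 65C30.
\end{abstract}

\maketitle

\section{Introduction}

Kumar and Sabanis \cite{KS} proved that a tamed Milstein scheme has strong order one for SDEs whose coefficients grow super-linearly and satisfy a monotonicity condition. Their theorem requires the drift to have a locally Lipschitz derivative; see \cite{BIK,WaX} for related explicit and implicit schemes. This article removes that requirement and determines what it costs to do so.

Several weaker conditions on the drift have been studied. Randomising the drift evaluation gives order one for Lipschitz drift \cite{KW}, and for super-linear, locally Lipschitz drift with Lipschitz diffusion \cite{Bi,WaS}. For bounded $\alpha$-H\"older drift and elliptic noise, the Milstein scheme has order $(1+\alpha)/2$ up to an arbitrarily small loss \cite{GLL}. Rates above $1/2$ for Sobolev drift and additive noise are given in \cite{DGL}. For scalar equations with piecewise smooth drift, a transformed scheme has the optimal order $3/4$ \cite{MY1,MY2}, and Yaroslavtseva \cite{Ya} recovered order one with adaptive steps. In higher dimensions, Rauh\"ogger \cite{Ra} obtained every order below $3/4$ for a transformed scheme when the drift jumps across a $C^5$ hypersurface, and left the extension of \cite{Ya} for future work. For scalar equations with super-linear coefficients and discontinuous drift, order $1/2$ is proved in \cite{MSY}. These results on non-Lipschitz drift do not assume global monotonicity, so ours do not contain them.

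We keep the monotonicity condition of \cite{KS} and show that it supplies the missing regularity. No structure is imposed on the set of discontinuities, no transformation is used, and there is no loss in the exponents. As an illustration, add a jump to the example of \cite{BIK,KS}:
\[
dx_t=(x_t-x_t^3-\sgn x_t)\,dt+\varsigma(1-x_t^2)\,dw_t .
\]
For small $\varsigma>0$, the scheme of \cite{KS} has order $3/4$ in $\mathcal L^2$ (Theorem \ref{thm:main}) and its adaptive variant has order one (Theorem \ref{thm:adapt}). The same holds if $\sgn$ is replaced by any bounded non-decreasing function which is constant near $\pm1$. It also holds for degenerate systems such as the oscillator with dry friction
\[
du_t=v_t\,dt,\qquad dv_t=-(u_t+v_t^3+\sgn v_t)\,dt+(1+v_t^2)^{1/2}dw_t .
\]

The central estimate, Lemma \ref{lem:occ}, says that a monotone drift is Lipschitz on average along the scheme, even when the scheme has no density. It combines the bounded variation of monotone maps \cite{AA} with a multiscale version of the coefficient freezing of Fournier and Printems \cite{FP}. The adaptive scheme borrows randomisation from \cite{KW}, refinement near irregular points from \cite{NSS,Ya}, and small steps at large states from \cite{FG}. Oscillating drifts were used for lower bounds in \cite{JMY}.

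We end the introduction with notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, the inner product is $xy$, and $\jb x=(1+|x|^2)^{1/2}$. The norm of $\mathcal L^q(\Omega)$ is $\|\cdot\|_q$, and $e_1,\dots,e_d$ is the standard basis. The $j$-th column of $\sigma$ is $\sigma^{(j)}$, and $\Lambda^j\sigma$ is the matrix with $l$-th column $D\sigma^{(l)}\sigma^{(j)}$. Constants $K$ do not depend on $n$, exponents $c$ depend only on the growth parameter $\rho$, and $\cP(x)$ stands for $K\jb x^c$. All three may change from line to line.

\section{Main Results}

Let $w$ be an $m$-dimensional Wiener process on a filtered probability space satisfying the usual conditions, and let $\xi$ be $\F_0$-measurable. Let $b:\R^d\to\R^d$ be Borel and $\sigma:\R^d\to\R^{d\times m}$ continuously differentiable. Consider
\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^tb(x_s)\,ds+\int_0^t\sigma(x_s)\,dw_s,\qquad t\in[0,T].
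\end{equation}
Fix $p_0,p_1\ge2$, $\rho\ge1$, $\alpha\in[0,1]$ and $L>0$. The conditions below are to hold for all $x,\bar x\in\R^d$.

\begin{assumptionA}
$E|\xi|^{p_0}<\infty$.
\end{assumptionA}
\begin{assumptionA}
$2xb(x)+(p_0-1)|\sigma(x)|^2\le L(1+|x|^2)$.
\end{assumptionA}
\begin{assumptionA}
$2(x-\bar x)(b(x)-b(\bar x))+(p_1-1)|\sigma(x)-\sigma(\bar x)|^2\le L|x-\bar x|^2$.
\end{assumptionA}
\begin{assumptionA}
$|b(x)-b(\bar x)|\le L(1+|x|+|\bar x|)^{\rho+1-\alpha}|x-\bar x|^\alpha$.
\end{assumptionA}
\begin{assumptionA}
$|D\sigma^{(j)}(x)-D\sigma^{(j)}(\bar x)|\le L(1+|x|+|\bar x|)^{\frac{\rho-2}2}|x-\bar x|$ for $j=1,\dots,m$.
\end{assumptionA}

\begin{remark}\label{rem:growth}
A-4 and A-5 give $|b(x)|\le K\jb x^{\rho+1}$, $|D\sigma(x)|\le K\jb x^{\rho/2}$ and $|\sigma(x)|\le K\jb x^{\rho/2+1}$. For $\alpha=0$, A-4 is only a growth condition. By A-3 the map $A(x):=\frac L2x-b(x)$ is monotone, so $Db$ is a matrix-valued Radon measure; see Lemma \ref{lem:mono}.
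\end{remark}

\begin{assumptionA}
At least one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(x)\sigma^*(x)\ge L^{-1}\jb x^{-\rho}I$ for all $x$;
\item[(b)] $|Db|\le L\jb x^{\rho}\big(dx+|\tr(\sigma^*Db\,\sigma)|\big)$ as measures.
\end{itemize}
\end{assumptionA}

\begin{remark}
Condition (b) says that the noise acts on the part of $Db$ which is not polynomially bounded. It covers both examples of the introduction. It is automatic when $\alpha=1$, after increasing $L$. Conditions A-1, A-2, A-3 and A-5 are those of \cite{KS}, and the remaining assumption of \cite{KS}, on $Db$, implies A-4 with $\alpha=1$. Thus A-4 and A-6 together are weaker than that assumption.
\end{remark}

Let $b^n$, $\sigma^n$, $\Lambda^{n,j}\sigma$ be $b$, $\sigma$, $\Lambda^j\sigma$ divided by $1+n^{-1}|x|^{2\rho}$, and let $\kappa(s)=\lfloor ns\rfloor/n$. The \emph{tamed scheme} of \cite{KS} is
\begin{equation}\label{eq:tamed}
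x^n_t=\xi+\int_0^tb^n(x^n_{\kappa(s)})\,ds+\int_0^t\Big(\sigma^n(x^n_{\kappa(s)})+\sum_{j=1}^m\Lambda^{n,j}\sigma(x^n_{\kappa(s)})(w^j_s-w^j_{\kappa(s)})\Big)dw_s .
\end{equation}

The \emph{adaptive scheme} measures the roughness of $b$ near $x$ by
\[
\hat\omega(x,r)=\max_{i,\pm}|b(x\pm re_i)-b(x)|,\qquad W(x,r)=\sum_{j\ge0,\ 2^jr\le1}4^{-j}\hat\omega(x,2^jr).
\]
Put $\eta=n^{-3/2}$. Let $r(x)$ be the largest $r\in\{2^{-i}n^{-1/2}:i\ge0\}$ such that $r^2W(x,r)\le\eta\jb x^{\rho+1}$. Since $W(x,r)\le K\jb x^{\rho+1}$,
\begin{equation}\label{eq:rmin}
K^{-1}n^{-3/4}\le r(x)\le n^{-1/2}.
\end{equation}
Let $U_0,U_1,\dots$ be independent, uniform on $(0,1)$, and independent of $(\xi,w)$. Starting from $t_0=0$ and $X_0=\xi$, set $h_k=r(X_k)^2\jb{X_k}^{-4\rho}$, $t_{k+1}=t_k+h_k$ and, for $t\in[t_k,t_{k+1})$,
\begin{equation}\label{eq:adapt}
\begin{split}
z^n_t&=X_k+b(X_k)(t-t_k)+\int_{t_k}^t\Big(\sigma(X_k)+\sum_{j=1}^m\Lambda^j\sigma(X_k)(w^j_s-w^j_{t_k})\Big)dw_s,\\
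X_{k+1}&=z^n_{t_{k+1}-}+h_k\big(b(z^n_{t_k+U_kh_k})-b(X_k)\big).
\end{split}
\end{equation}
The number of steps is $N=\#\{k:t_k\le T\}$. Each step uses the increments and iterated integrals of $w$ over two intervals, and $O(\log n)$ values of $b$.

In the next two theorems, $\chi$ is a constant which depends only on $\rho$.

\begin{theorem}\label{thm:main}
Let A-1 to A-6 hold, let $2\le p<p_1$, and let $p_0\ge\chi p$. If $\alpha=1$, it is enough that $p_0\ge(3\rho+1)p$. Then \eqref{eq:sde} has a unique solution and, for all $n\in\mathbb N$,
\[
\Big\|\sup_{0\le t\le T}|x_t-x^n_t|\Big\|_p\le Kn^{-\frac{3+\alpha}4}.
\]
\end{theorem}

\begin{theorem}\label{thm:adapt}
Let A-1 to A-6 hold with $\alpha=0$, let $2\le p<p_1$, and let $p_0\ge\chi p$. Then, for all $n\in\mathbb N$,
\[
\Big\|\sup_{0\le t\le T}|x_t-z^n_t|\Big\|_p\le Kn^{-1}\qquad\text{and}\qquad\|N\|_p\le Kn .
\]
\end{theorem}

Order one cannot be exceeded in general, even for smooth scalar equations and adaptive methods \cite{HHM}. The next theorem shows that Theorem \ref{thm:main} is sharp and that A-6 cannot be omitted. Here $T=m=1$, so iterated integrals are functions of increments. An \emph{adaptive method} evaluates $w$ at finitely many points of $[0,1]$. Each point, the decision to stop and the output are measurable functions of $\xi$, the earlier observations and independent random numbers.

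\begin{theorem}\label{thm:lower}
\textup{(i)} For every $\alpha\in[0,1]$ there is a scalar equation with $\xi=0$ and $\sigma=1$ which satisfies A-1 to A-6 for all $p_0,p_1$, and for which
\[
\|x_1-F(w_{s_1},\dots,w_{s_n})\|_2\ge K^{-1}n^{-\frac{3+\alpha}4}
\]
for all $n$, all $s_1,\dots,s_n\in[0,1]$ and all measurable $F$.

\textup{(ii)} For every $\alpha\in[1/3,1)$ there is an equation with $d=2$, bounded $b$ and $\sigma=(1,0)^*$ which satisfies A-1 to A-5 for all $p_0,p_1$ and has the following property. For infinitely many $n$, the output $\hat x$ of every adaptive method with at most $n$ evaluations on average satisfies
\[
\|x_1-\hat x\|_2\ge K^{-1}n^{-\frac{1+3\alpha}{2+2\alpha}}/\log n .
\]
\end{theorem}

\begin{remark}
For $\rho\ge1$, the case $\alpha=1$ of Theorem \ref{thm:main} contains the main theorem of \cite{KS}. It needs no derivative of $b$, places the supremum inside the expectation, and drops the condition $p_0\ge4(3\rho+1)$ imposed there for $p>2$. For $\alpha<1$ we have $\frac{1+3\alpha}{2+2\alpha}<\frac{3+\alpha}4<1$. So without A-6, order one fails for every $\alpha<1$, and Theorem \ref{thm:main} fails for every $\alpha\in(0,1)$; for $\alpha<1/3$ use the example with $\alpha=1/3$. We do not determine the optimal order without A-6. Nor do we optimise $\chi$, which in our proof is much larger than $3\rho+1$.
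\end{remark}

\section{Moment Bounds}

The two schemes are treated together. For \eqref{eq:tamed}, put $z=x^n$, $h_k=1/n$, $t_k=k/n$, $X_k=z_{t_k}$ and $\sigma_k=\sigma^n(X_k)$. For \eqref{eq:adapt}, put $z=z^n$ and $\sigma_k=\sigma(X_k)$. Without changing the joint law of $(\xi,w,(U_k))$, we take
\[
U_k=\Phi\big(h_k^{-1/2}(w^0_{t_{k+1}}-w^0_{t_k})\big),
\]
where $w^0$ is a further independent Wiener process and $\Phi$ is the normal distribution function. Both schemes then start afresh from $X_k$ at the stopping time $t_k$. We write $E_k=E[\,\cdot\,|\F_{t_k}]$.

Every estimate below remains valid with $T+1$ in place of $T$. Outside the case $\alpha=1$ of Theorem \ref{thm:main}, only moments of $z$ of order at most $cp$ are used, and $\chi$ is chosen larger than the finitely many exponents $c$ which arise.

Let $R_k=\jb{X_k}$, let $\Delta w_t=w_t-w_{t_k}$ on the $k$-th step, and let
\[
\zeta_k=1+\sup_{t_k\le t\le t_{k+1}}\Big(h_k^{-1/2}|\Delta w_t|+h_k^{-1}\sum_j\Big|\int_{t_k}^t\Delta w^j_s\,dw_s\Big|\Big).
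\]
This variable is independent of $\F_{t_k}$ and has a fixed law with all moments finite. By Remark \ref{rem:growth}, together with the taming or the bound $h_k\le R_k^{-4\rho}$, we have for $t\in[t_k,t_{k+1})$
\begin{equation}\label{eq:inc}
\begin{split}
|z_t-X_k-\sigma_k\Delta w_t|&\le K\zeta_k\min\big(h_k^{1/2}R_k,\ h_kR_k^{\rho+1}\big),\\
|\sigma_k\Delta w_t|+|z_t-X_k|&\le K\zeta_k\min\big(h_k^{1/4}R_k,\ h_k^{1/2}R_k^{\rho/2+1}\big).
\end{split}
\end{equation}
Write the diffusion coefficient of $z$ as $\sigma(z_t)+\gamma_t$. Column by column,
\begin{align*}
\gamma_t={}&\sigma_k-\sigma(X_k)-\big[\sigma(z_t)-\sigma(X_k)-D\sigma(X_k)(z_t-X_k)\big]\\
&-D\sigma(X_k)(z_t-X_k-\sigma_k\Delta w_t).
\end{align*}
Hence A-5 and \eqref{eq:inc} give
\begin{equation}\label{eq:gamma}
|\gamma_t|\le Kh_kR_k^{3\rho+1}\zeta_k^c .
\end{equation}

Put $N=\#\{k:t_k\le T\}$, $R^*=\sup_{t\le t_N}\jb{z_t}$, $\zeta^*=\max_{k<N}\zeta_k$ and $M=\|\jb\xi\|_{p_0}$.

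\begin{lemma}\label{lem:mom}
For both schemes, $e^{-Kt_k}R_k^{p_0}$ is a supermartingale and $N<\infty$ almost surely. For $q<p_0$, $q'<\infty$ and $\epsilon>0$,
\[
\|R^*\|_q\le KM^2,\qquad\|\zeta^*\|_{q'}\le KMn^\epsilon,
\]
with $K$ independent of $\xi$.
\end{lemma}

\begin{proof}
Write $X_{k+1}-X_k=Y_1+Y_2$ with $Y_1=\sigma_k\Delta w_{t_{k+1}}$. Then $|Y_1|\le Kh_k^{1/4}R_k\zeta_k$ and $|Y_2|\le Kh_k^{1/2}R_k\zeta_k^c$. We claim that
\begin{equation}\label{eq:two}
|E_k[Y_1Y_2^*]|\le Kh_kR_k^2,\qquad 2X_kE_kY_2+(p_0-1)E_k|Y_1|^2\le Kh_kR_k^2 .
\end{equation}
For the tamed scheme, $Y_1$ is odd and $Y_2$ is even in $\Delta w$, so the first expectation vanishes. The second bound follows from A-2.

For the adaptive scheme, $|Y_2|\le Kh_kR_k^{\rho+1}\zeta_k^c$, and the first bound follows from $h_k\le R_k^{-4\rho}$. Moreover $E_kY_2=h_kE_kb(\hat z)$ with $\hat z=z_{t_k+U_kh_k}$. By A-2 at $\hat z$ and \eqref{eq:inc},
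\[
2X_kb(\hat z)+(p_0-1)|\sigma(X_k)|^2\le L\jb{\hat z}^2+K|\hat z-X_k|R_k^{\rho+1}\zeta_k^c\le KR_k^2\zeta_k^c .
\]
This proves \eqref{eq:two}.

Now expand $V(x)=\jb x^{p_0}$ to third order at $X_k$. With $Y=(Y_1+Y_2)/R_k$, the remainder is at most $KR_k^{p_0}(|Y|^4+|Y|^{4+p_0})$. The term cubic in $Y_1$ has mean zero, and $D^2V(X_k)(Y_1,Y_1)\le p_0(p_0-1)R_k^{p_0-2}|Y_1|^2$. The bounds on $Y_1$ and $Y_2$ and \eqref{eq:two} therefore give $E_kR_{k+1}^{p_0}\le(1+Kh_k)R_k^{p_0}$, which is the supermartingale property.

The maximal inequality yields $\|\sup\{R_k:t_k\le T+1\}\|_q\le KM$. Since $h_k\ge K^{-1}\eta R_k^{-4\rho}$ and $p_0>4\rho$, we get $EN\le Kn^{3/2}M^{4\rho}$. Hence $E(\zeta^*)^{q'}\le KEN$ for every $q'$, and taking $q'$ large gives the bound on $\zeta^*$. Finally, $R^*\le K(1+n^{-1/4}\zeta^*)\max_{k\le N}R_k$ by \eqref{eq:inc}, and H\"older's inequality applies.
\end{proof}

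We shall use two classical inequalities. If $a_k\ge0$ is adapted to $(\mathscr G_k)$ and $E[\sum_{j\ge k}a_j|\mathscr G_k]\le E[Z|\mathscr G_k]$ for all $k$, then Garsia's lemma \cite{Ga} gives
\begin{equation}\label{eq:garsia}
\Big\|\sum_ka_k\Big\|_q\le q\|Z\|_q,\qquad q\ge1 .
\end{equation}
For martingale differences $J_k$, Burkholder's inequality \cite{Bu} reads
\begin{equation}\label{eq:burk}
\Big\|\sum_kJ_k\Big\|_p\le K\Big\|\sum_kE_k|J_k|^2\Big\|_{p/2}^{1/2}+K\Big\|\max_k|J_k|\Big\|_p .
\end{equation}

\section{Oscillation of the Drift}

Let $\omega(x,r)=\sup_{|y-x|\le r}|b(y)-b(x)|$ and $\mu=|Db|$. Part (i) of the next lemma is due to Alberti and Ambrosio \cite{AA}.

\begin{lemma}\label{lem:mono}
For $x\in\R^d$, $0<r\le1$ and $\lambda\ge0$,
\begin{itemize}
\item[(i)] $\mu(B(x,4r))\le Kr^{d-1}\jb x^{\rho+1}$;
\item[(ii)] $\omega(x,r)\le Kr+Kr^{1-d}\mu(B(x,2r))$;
\item[(iii)] $\omega(x,\lambda r)\le K(1+\lambda)^c\big(W(x,r)+r\jb x^{\rho+1}\big)$.
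\end{itemize}
\end{lemma}

\begin{proof}
(i) By mollification we may assume that $A$ is smooth. Put $s=r\jb x^{-\rho-1}$. The map $\mathrm{id}+sA$ is injective and all singular values of its Jacobian are at least one, so $|I+sDA|\le K\det(I+sDA)$. The integral of this determinant over $B(x,4r)$ is the volume of the image, which is at most $Kr^d$.

(ii) Let $|y-x|\le r$, let $\bar A$ be the mean of $A$ over $B(x,2r)$, and put $a=A(y)-\bar A$. If $y'-y$ makes an angle at most $\pi/3$ with $a$, monotonicity gives $|A(y')-\bar A|\ge|a|/2$. Such points fill a fixed fraction of $B(y,r)$. So $|a|\le Kr^{-d}\int_{B(x,2r)}|A-\bar A|$, and Poincar\'e's inequality proves (ii).

(iii) Let $|y|\le s/(2d)$ and $a=A(x+y)-A(x)$. Choose $v=\pm se_i$ with $va\ge s|a|/\sqrt d$. By monotonicity,
\[
\frac{s|a|}{2\sqrt d}\le(v-y)a\le(v-y)\big(A(x+v)-A(x)\big).
\]
Hence $\omega(x,s/(2d))\le K(\hat\omega(x,s)+s)$. Apply this with $s=2^jr$, where $j\ge0$ is minimal with $2^j\ge2d\lambda$. This proves (iii) if $s\le1$. Otherwise $\lambda r\ge1/(4d)$, and (iii) follows from the growth of $b$.
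\end{proof}

For the adaptive scheme, \eqref{eq:inc} gives $|z_t-X_k|\le Kr(X_k)\zeta_k$. By (iii) and the definition of $r(x)$,
\begin{equation}\label{eq:jump}
h_k|b(z_t)-b(X_k)|\le K\eta\zeta_k^c,\qquad t\in[t_k,t_{k+1}).
\end{equation}

\begin{lemma}\label{lem:occ}
There is $q_*$, depending only on $\rho$, with the following property. Let $y$ be an adapted process, $\ur\in(0,1]$ and $\Gamma\ge1$. Suppose that $\|\jb{y_t}\|_{q_*}\le\Gamma$ for $t\le T$, and that
\begin{equation}\label{eq:freeze}
\|y_t-y_s-\sigma(y_s)(w_t-w_s)\|_{30}\le\Gamma(t-s)^{2/3}
\end{equation}
whenever $0\le s\le t\le T$ and $t-s\ge\ur^2$. Then
\[
E\,\omega(y_t,r)\le K\Gamma^c\,r\,t^{-1/2},\qquad 0<t\le T,\quad\ur\le r\le1 .
\]
\end{lemma}

\begin{proof}
Fix $t$. In this proof $C$ stands for $K\Gamma^c$, while $K$ does not depend on $\Gamma$ or $\ur$. Let $\theta_0\le1/25$ be a constant to be chosen, and put $\theta_*=\min(t,\theta_0)$. If $r^2>\theta_*$, the claim follows from the growth of $b$. So let $r^2\le\theta_*$, and let $\theta$ run through the numbers $2^jr^2\le\theta_*$, $j\ge0$. Put
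\[
\hat y_\theta=y_{t-\theta}+\sigma(y_{t-\theta})(w_t-w_{t-\theta}),\qquad\text{so that}\quad\|\hat y_\theta-y_t\|_{30}\le\Gamma\theta^{2/3}.
\]
Let $\phi$ be a smooth probability density supported in $B(0,4)$ and bounded below on $B(0,3)$. Put $\phi_r=r^{-d}\phi(\cdot/r)$, $\mu_r=\mu*\phi_r$ and $U(\theta)=E\mu_r(\hat y_\theta)$. By Lemma \ref{lem:mono}(ii), $\omega(y_t,r)\le Kr(1+\mu_r(\hat y_{r^2}))$ unless $|\hat y_{r^2}-y_t|>r$. The latter event has probability at most $Cr^{10}$. Thus
\begin{equation}\label{eq:start}
r^{-1}E\,\omega(y_t,r)\le KU(r^2)+C .
\end{equation}

\emph{Case A-6(a).} Let $Y$ be Gaussian with mean $x$ and covariance $\theta\Sigma$, where $\lambda^{-1}I\le\Sigma\le\lambda I$. Split off an independent isotropic component of variance $\theta/\lambda$, and apply Lemma \ref{lem:mono}(i) on balls of radius $(\theta/\lambda)^{1/2}$. This gives
\begin{equation}\label{eq:crude}
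E\mu_r(Y)\le\lambda^c\cP(x)\theta^{-1/2}.
\end{equation}
In particular $U(\theta)\le C\theta^{-1/2}$.

Given $\F_{t-\theta}$, the variables $\hat y_\theta$ and $\hat y_{2\theta}$ are Gaussian with densities $g_1,g_2$, means $m_1,m_2$ and covariances $\theta\Sigma_1,\theta\Sigma_2$. Here $\Sigma_i=\sigma\sigma^*(y_{t-i\theta})$, and \eqref{eq:freeze} gives $\|m_1-m_2\|_{30}\le\Gamma\theta^{2/3}$ and $\|\Sigma_1-\Sigma_2\|_{15}\le C\theta^{1/2}$. Put $\lambda=\theta^{-1/50}$. By Markov's inequality, the event
\[
G=\{|m_1-m_2|\le\theta^{3/5},\ |\Sigma_1-\Sigma_2|\le\theta^{1/4},\ \lambda^{-1}I\le\Sigma_1,\Sigma_2\le\lambda I\}\in\F_{t-\theta}
\]
satisfies $P(G^c)\le C\theta^2$. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, $G^c$ contributes at most $C\theta^{1/2}$ to $U(\theta)$. On $G$, for $|x-m_1|\le\lambda\theta^{1/2}$,
\[
\log\frac{g_1(x)}{g_2(x)}\le K\big(\lambda^4\theta^{1/4}+\lambda^2\theta^{1/10}\big)\le K\theta^{1/20}.
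\]
For the remaining $x$, the density $g_1$ is at most $Ke^{-\lambda/4}$ times the Gaussian density with mean $m_1$ and covariance $2\theta\Sigma_1$. By \eqref{eq:crude}, these $x$ also contribute at most $C\theta^{1/2}$. Therefore
\[
U(\theta)\le(1+K\theta^{1/20})U(2\theta)+C\theta^{1/2}.
\]
Iterating up to the largest $\theta$, which exceeds $\theta_*/2$, gives $U(r^2)\le Ct^{-1/2}$.

\emph{Case A-6(b).} Put $f(x)=\jb x^\rho\sigma^*(x)A(x)\in\R^m$ and $f_r=f*\phi_r$. The measure $\tr(\sigma^*DA\,\sigma)$ is non-negative because $A$ is monotone. So A-6(b) and the product rule give $\mu\le L\tr(Df\,\sigma)+\cP\,dx$. Also $|Df|*\phi_r\le\cP/r$ by Lemma \ref{lem:mono}(i). Hence, for every matrix $S\in\R^{d\times m}$,
\[
\mu_r(x)\le L\tr(Df_r(x)S)+\cP(x)\big(1+r^{-1}|\sigma(x)-S|\big).
\]
Take $x=\hat y_{r^2}$ and $S=\sigma(y_{t-r^2})$, so that $\|\sigma(x)-S\|_2\le Cr$. Gaussian integration by parts yields
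\[
U(r^2)\le L\Psi(r^2)+C,\qquad\text{where}\quad\Psi(\theta):=\theta^{-1}E\big[f_r(\hat y_\theta)(w_t-w_{t-\theta})\big].
\]
Clearly $|\Psi(\theta)|\le C\theta^{-1/2}$. The two halves of the increment $w_t-w_{t-2\theta}$ are exchangeable given $\F_{t-2\theta}$, and $\hat y_{2\theta}$ depends only on their sum. Therefore
\begin{equation}\label{eq:tele}
\Psi(\theta)-\Psi(2\theta)=\theta^{-1}E\big[(f_r(\hat y_\theta)-f_r(\hat y_{2\theta}))(w_t-w_{t-\theta})\big].
\end{equation}
Put $r'=\max(r,\theta^{3/5})\le1/5$. The oscillation of $f$ on $B(x,5r')$ is at most $\cP(x)(r'+\omega(x,5r'))$. Consequently
\[
|f_r(x')-f_r(x)|\le\cP(x)\,\theta^{3/5}\big(1+\omega(x,5r')/r'\big)\qquad\text{if }|x'-x|\le\theta^{3/5};
\]
when $r'=r$, this follows by bounding $Df_r$. With this $\cP$, the event
\[
\big\{|\hat y_\theta-y_t|+|\hat y_{2\theta}-y_t|\le\theta^{3/5},\ \ \cP(y_t)|w_t-w_{t-\theta}|\le\theta^{9/20}\big\}
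\]
fails with probability at most $C\theta^2$. Let $Q=\sup_{\ur\le r\le1}r^{-1}E\omega(y_t,r)$, which is finite. Splitting \eqref{eq:tele} according to this event gives
\[
|\Psi(\theta)-\Psi(2\theta)|\le K\theta^{1/20}(1+Q)+C\theta^{1/2}.
\]
Sum over $\theta$ and use \eqref{eq:start} to get $Q\le Ct^{-1/2}+K\theta_0^{1/20}Q$. Here the last $K$ does not depend on $\theta_0$. Choosing $\theta_0$ with $K\theta_0^{1/20}\le1/2$ completes the proof.
\end{proof}

From now on, $\ur=1/n$ for the tamed scheme, and $\ur$ is the lower bound in \eqref{eq:rmin} for the adaptive scheme. For the tamed scheme and $v\in\R^m$, put
\[
z^v_t=z_t+n^{-1/2}\sigma^n(z_t)v .
\]
Note that $\jb{z^v_t}\le K\jb{z_t}\jb v$ and $|D\sigma^n(x)|\le K\jb x^{\rho/2}$. For the adaptive scheme only $z^0=z$ is considered.

\begin{lemma}\label{lem:occ2}
Let $p_0\ge\chi p$ and $\ur\le r\le1$. If $\xi=x$ is deterministic, then
\begin{equation}\label{eq:occ1}
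E\,\omega(z^v_t,r)\le\cP(x)\jb v^c\,r\,t^{-1/2},\qquad0<t\le T .
\end{equation}
For general $\xi$,
\begin{equation}\label{eq:occ2}
\Big\|\int_0^T\omega(z_t,r)\,dt\Big\|_{4p}\le Kr,\qquad\Big\|\frac1n\sum_{k\le N}\omega(z^v_{t_k},r)\Big\|_{4p}\le K\jb v^cr,
\end{equation}
where the second bound concerns the tamed scheme.
\end{lemma}

\begin{proof}
We check \eqref{eq:freeze}. Let $\theta=t-s\ge\ur^2$. The variable $z_t-z_s-\sigma(z_s)(w_t-w_s)$ is the sum of the drift integral, the jumps of $z$ in $(s,t]$, and $\int_s^t(\sigma(z_u)-\sigma(z_s)+\gamma_u)\,dw_u$. We bound these in $\mathcal L^q$, for fixed $q$, by Lemma \ref{lem:mom}.

The drift integral has norm at most $\cP(x)\theta$. Jumps occur only in the adaptive scheme, where $\eta\le K\theta$. The first jump is at most $K\eta(\zeta^*)^c$ by \eqref{eq:jump}. The others belong to steps contained in $[s,t]$, so their total size is at most $K\theta(R^*)^{\rho+1}$. Thus the jumps have norm at most $\cP(x)\theta^{2/3}$. By \eqref{eq:gamma}, $\|\gamma_u\|_q\le\cP(x)n^{-1/2}\le\cP(x)\theta^{1/4}$. It follows first that $\|z_u-z_s\|_q\le\cP(x)\theta^{1/2}$ for $u\in[s,t]$, and then that \eqref{eq:freeze} holds for $z$ with $\Gamma=\cP(x)$.

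Passing from $z$ to $z^v$ adds
\[
n^{-1/2}(\sigma^n(z_t)-\sigma^n(z_s))v-(\sigma(z^v_s)-\sigma(z_s))(w_t-w_s).
\]
Its norm is at most $\cP(x)\jb v^cn^{-1/2}\theta^{1/2}\le\cP(x)\jb v^c\theta^{3/4}$. Lemma \ref{lem:occ} now gives \eqref{eq:occ1}.

For \eqref{eq:occ2}, let $a_k$ be the integral of $\omega(z_t,r)$ over $[t_k\wedge T,t_{k+1}\wedge T]$. Then $a_k\le K(R^*)^c/n\le Kr(R^*)^c$. Restarting at $t_{k+1}$ and using \eqref{eq:occ1} gives $E_{k+1}\sum_{j\ge k}a_j\le Kr(R^*)^c$, so \eqref{eq:garsia} applies. The sum is treated in the same way, by restarting at $t_k$ and using $n^{-1}\sum_{1\le i\le N}(i/n)^{-1/2}\le K$.
\end{proof}

Put $\cM(x)=\sum_{j\ge0,\,2^j\ur\le1}\omega(x,2^j\ur)/(2^j\ur)$. Choosing $j$ according to $|x-y|$, and using the growth of $b$ if $|x-y|>1/2$, we obtain
\begin{equation}\label{eq:lip}
|b(x)-b(y)|\le K\big(\cM(x)+\jb x^{\rho+1}+\jb y^{\rho+1}\big)(|x-y|+\ur).
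\end{equation}
By \eqref{eq:occ2},
\begin{equation}\label{eq:log}
\Big\|\int_0^T\cM(z_t)\,dt\Big\|_{4p}\le K\log2n,\qquad\Big\|\frac1n\sum_{k\le N}\cM(z^v_{t_k})\Big\|_{4p}\le K\jb v^c\log2n .
\end{equation}

\section{Proof of Main Results}

Each scheme will be shown to lie close to an It\^o process which almost solves \eqref{eq:sde}. The next lemma compares two such processes. In the adaptive case, $w^0$ is included in $w$ and $\sigma$ is extended by a zero column.

\begin{lemma}\label{lem:stab}
Let $2\le p<p_1$ and $\ur>0$. For $i=1,2$, let $z^i$ be adapted and c\`adl\`ag with $z^1_0=z^2_0$, and let
\[
dy^i_t=(b(z^i_t)+a^i_t)\,dt+(\sigma(z^i_t)+\beta^i_t)\,dw_t .
\]
Put
\[
\delta=\sup_{t\le T}\big(|y^1_t-z^1_t|+|y^2_t-z^2_t|\big),\qquad\Theta=1+\int_0^T\frac{|b(z^1_t)-b(z^2_t)|}{|z^1_t-z^2_t|+\ur}\,dt .
\]
Then $\|\sup_{t\le T}|z^1_t-z^2_t|\|_p\le K\|S\|_p$, where
\[
S=\int_0^T|a^1_t-a^2_t|\,dt+\Big(\int_0^T|\beta^1_t-\beta^2_t|^2dt\Big)^{1/2}+\delta\Theta+(\delta\ur\Theta)^{1/2}.
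\]
\end{lemma}

\begin{proof}
Fix $q\in(p,p_1)$. Put $u=y^1-y^2$, $a=a^1-a^2$ and $\beta=\beta^1-\beta^2$. Let $\ell_t$ be the integrand in $\Theta$, and let $\delta_t$ be the supremum in $\delta$ taken up to time $t$. Since $|u-(z^1-z^2)|\le\delta_t$, A-3 and Young's inequality give
\begin{multline*}
2u\big(b(z^1)-b(z^2)+a\big)+(q-1)|\sigma(z^1)-\sigma(z^2)+\beta|^2\\
\le L(|u|+\delta_t)^2+2\delta_t\ell_t(|u|+\delta_t+\ur)+2|u||a|+K|\beta|^2 .
\end{multline*}
By It\^o's formula, $|u_t|^q\le K\int_0^t|u_s|^qds+M_t+H_t$. Here $M$ is a continuous local martingale with $M_0=0$, and $H\ge0$ is continuous, adapted and increasing. With $u^*=\sup_{t\le T}|u_t|$,
\[
H_T\le K\big(S^q+(u^*)^{q-1}S+(u^*)^{q-2}S^2\big).
\]
For such an inequality, the stochastic Gronwall lemma \cite{Sc} gives $E(u^*)^{q\vartheta}\le KEH_T^\vartheta$ for every $\vartheta\in(0,1)$. Take $\vartheta=p/q$ and use Young's inequality to get $E(u^*)^p\le\frac12E(u^*)^p+KES^p$. Stopping when $|u|$ reaches a large level justifies absorbing the first term, because $|u_0|\le S$.
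\end{proof}

On the uniform grid, the bias in the drift quadrature is removed by an approximate solution of a discrete Poisson equation. Let $\nu_s$ be the law of $w_s$.

\begin{lemma}\label{lem:kernel}
There is a signed measure $\pi$ on $\R^m$ such that $|\pi|$ has finite moments of all orders and $\pi*(\nu_1-\nu_0)=\int_0^1\nu_s\,ds-\nu_0$.
\end{lemma}

\begin{proof}
The function $\psi(u)=(1-e^{-u})^{-1}-u^{-1}$ is smooth on $[0,\infty)$ with bounded derivatives, and $\psi(u)(e^{-u}-1)=\int_0^1e^{-su}ds-1$. So it suffices that $\pi$ have Fourier transform $\psi(|\cdot|^2/2)$. Since $\psi(u)=1-\int_0^1e^{-su}ds+e^{-u}\psi(u)$, such a $\pi$ is $\nu_0-\int_0^1\nu_s\,ds$ plus a Schwartz function.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $h=1/n$ and $z=x^n$. Define
\begin{gather*}
g(x)=\int b\big(x+h^{1/2}\sigma^n(x)v\big)\,\pi(dv),\\
J_k=h\big(g(X_{k+1})-g(X_k)\big)-\int_{t_k}^{t_{k+1}}(b(z_s)-b(X_k))\,ds,\qquad\bar J_k=E_kJ_k,
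\end{gather*}
and, for $t\in[t_k,t_{k+1}]$,
\[
y_t=z_t+hg(X_k)+\int_{t_k}^t(b(z_s)-b(X_k))\,ds+E[J_k-\bar J_k|\F_t]+n(t-t_k)\bar J_k .
\]
The two definitions at a grid point agree. By martingale representation, $E[J_k-\bar J_k|\F_t]=\int_{t_k}^t\tilde\gamma_s\,dw_s$. Hence $(y,z)$ is a pair as in Lemma \ref{lem:stab}, with
\[
a_t=b^n(X_k)-b(X_k)+n\bar J_k,\qquad\beta_t=\gamma_t+\tilde\gamma_t .
\]
We have $|b^n(X_k)-b(X_k)|\le KhR_k^{3\rho+1}$. Since $p_0\ge(3\rho+1)p$, Lemma \ref{lem:mom} and \eqref{eq:gamma} give
\begin{equation}\label{eq:easy}
\|b^n(X_k)-b(X_k)\|_p+\|\gamma_t\|_p\le Kh .
\end{equation}
Moreover $|J_k|\le Kh(R^*)^{\rho+1}$. Doob's inequality therefore gives
\begin{equation}\label{eq:delta}
\Big\|\max_{k<N}|J_k-\bar J_k|\Big\|_q+\Big\|\sup_{t\le T}|y_t-z_t|\Big\|_q\le Kh,\qquad1<q<\frac{p_0}{\rho+1}.
\end{equation}

\emph{The bias.} Put $F(v)=b(X_k+h^{1/2}\sigma_kv)$ and
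\[
J^0_k=h\int\big(F(v+h^{-1/2}\Delta w_{t_{k+1}})-F(v)\big)\pi(dv)-\int_{t_k}^{t_{k+1}}\big(F(h^{-1/2}\Delta w_s)-F(0)\big)ds .
\]
Lemma \ref{lem:kernel} says that $E_kJ^0_k=0$. So \eqref{eq:garsia} gives $\|\sum_k|\bar J_k|\|_p\le p\|\sum_k|J_k-J^0_k|\|_p$, where sums run over $k<N$. Now
\begin{align*}
J_k-J^0_k={}&h\int\big(b(z^v_{t_{k+1}})-b(z^v_{t_k}+\sigma_k\Delta w_{t_{k+1}})\big)\pi(dv)\\
&-\int_{t_k}^{t_{k+1}}\big(b(z_s)-b(X_k+\sigma_k\Delta w_s)\big)ds .
\end{align*}
By \eqref{eq:inc} and the bound on $D\sigma^n$, the two arguments of $b$ in each difference are at distance at most $KhR_k^{\rho+1}\zeta_k^c\jb v$. Their norms are at most $KR_k\zeta_k\jb v$. Here $v=0$ in the second line.

If $\alpha=1$, it follows that $|J_k-J^0_k|\le Kh^2R_k^{2\rho+1}\zeta_k^c$, so $\|\sum_k|\bar J_k|\|_p\le Kh$. If $\alpha<1$, then \eqref{eq:lip} bounds $\sum_k|J_k-J^0_k|$ by
\[
Kh(R^*\zeta^*)^c\Big(1+\int_0^{T+1}\cM(z_t)\,dt+\int\jb v^c\,h\sum_{k\le N}\cM(z^v_{t_k})\,|\pi|(dv)\Big).
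\]
By \eqref{eq:log} and Lemma \ref{lem:mom}, this has $\mathcal L^p$ norm at most $Kh^{1-\epsilon}$ for every $\epsilon>0$. In both cases, with \eqref{eq:easy},
\begin{equation}\label{eq:a}
\Big\|\int_0^T|a_t|\,dt\Big\|_p\le Kh^{\frac{3+\alpha}4}.
\end{equation}

\emph{The fluctuation.} Every argument of $b$ in $J_k$ lies within $Kh^{1/2}R_k^{\rho/2+1}\zeta_k^c\jb v$ of $X_k$ and has norm at most $KR_k\zeta_k\jb v$. If $\alpha=1$, this gives $|J_k|\le Kh^{3/2}R_k^{3\rho/2+1}\zeta_k^c$, and hence $\|\sum_kE_k|J_k|^2\|_{p/2}\le Kh^2$.

If $\alpha<1$, put $W_k=W(X_k,h^{1/2})+h^{1/2}$. Lemma \ref{lem:mono}(iii) gives $|J_k|\le h\cP(X_k)\zeta_k^cW_k$, and A-4 gives $W_k\le\cP(X_k)h^{\alpha/2}$. Thus
\[
\sum_kE_k|J_k|^2\le Kh^{1+\alpha/2}(R^*)^c\cdot h\sum_kW_k .
\]
By \eqref{eq:occ2} with $v=0$, we have $\|h\sum_kW_k\|_{4p}\le K\sum_j4^{-j}2^jh^{1/2}\le Kh^{1/2}$.

In both cases $\|\sum_kE_k|J_k|^2\|_{p/2}\le Kh^{(3+\alpha)/2}$. The Burkholder--Davis--Gundy inequality, \eqref{eq:burk}, \eqref{eq:easy} and \eqref{eq:delta} now give
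\begin{equation}\label{eq:beta}
\Big\|\Big(\int_0^T|\beta_t|^2dt\Big)^{1/2}\Big\|_p\le Kh^{\frac{3+\alpha}4}.
\end{equation}

\emph{Conclusion.} Apply Lemma \ref{lem:stab} with $\ur=h$ to $z^1=x^n$ and $z^2=x^{n'}$, where $n'\ge n$. If $\alpha=1$, then $\Theta\le K\sup_t(\jb{z^1_t}+\jb{z^2_t})^\rho$. As $p(2\rho+1)<p_0$, \eqref{eq:delta} and H\"older's inequality give $\|\delta\Theta\|_p\le Kh$. If $\alpha<1$, then \eqref{eq:lip}, \eqref{eq:log} and \eqref{eq:delta} give $\|\delta\Theta\|_p\le Kh\log2n$. Also $(\delta h\Theta)^{1/2}\le\delta\Theta+h$. Together with \eqref{eq:a} and \eqref{eq:beta}, this proves
\[
\Big\|\sup_{t\le T}|x^n_t-x^{n'}_t|\Big\|_p\le Kn^{-\frac{3+\alpha}4}.
\]
So $x^n$ converges at this rate to a continuous adapted process $x$. By Fatou's lemma, $\sup_t|x_t|$ has finite moments of all orders below $p_0$.

Furthermore, $\int_0^T|b(x^n_t)-b(x_t)|\,dt\to0$ in probability. For $\alpha=1$ this follows from continuity, and otherwise from \eqref{eq:lip} and \eqref{eq:log}. Passing to the limit in the equation for $y$ shows that $x$ solves \eqref{eq:sde}. Uniqueness is the case $S=0$ of Lemma \ref{lem:stab}.
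\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:adapt}]
Let $z=z^n$ and $r_k=r(X_k)$.

\emph{The number of steps.} Put $\tilde N=\sum_{k<N}R_k^{-4\rho}=\sum_{k<N}h_kr_k^{-2}$, and suppose first that $\xi=x$ is deterministic. The steps with $r_k=n^{-1/2}$ contribute at most $(T+1)n$.

If $r_k=r<n^{-1/2}$, then the radius $2r$ was rejected, so $r^{-2}\le4\eta^{-1}W(X_k,2r)$. The event $\{\zeta_k\le2E\zeta_k\}$ is independent of $\F_{t_k}$ and has probability at least $1/2$. On it, $|z_t-X_k|\le Kr$ during the whole step, and hence $\hat\omega(X_k,2^{j+1}r)\le2\omega(z_t,K2^jr)$. Therefore
\[
E\sum_{k<N}h_kr_k^{-2}1_{\{r_k=r\}}\le\frac K\eta\sum_{j:\,2^{j+1}r\le1}4^{-j}\int_0^{T+1}E\,\omega(z_t,K2^jr)\,dt\le\cP(x)\frac r\eta .
\]
Here we used \eqref{eq:occ1}, which extends to radii in $(1,K]$ by the growth of $b$. Summing over the values $r=2^{-i}n^{-1/2}\ge\ur$ gives $E\tilde N\le\cP(x)n$.

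For general $\xi$, restarting at $t_k$ and using \eqref{eq:garsia} gives $\|\tilde N\|_{2p}\le Kn$. Since $N\le(R^*)^{4\rho}\tilde N$, we conclude that $\|N\|_p\le Kn$.

\emph{The error.} Put
\[
J_k=h_kb(z_{t_k+U_kh_k})-\int_{t_k}^{t_{k+1}}b(z_s)\,ds .
\]
Averaging over $U_k$ shows that $E_kJ_k=0$, and $|J_k|\le K\eta\zeta_k^c$ by \eqref{eq:jump}. For $t\in[t_k,t_{k+1})$ define
\[
y_t=z_t+\int_{t_k}^t(b(z_s)-b(X_k))\,ds+E[J_k|\F_t],
\]
and write $E[J_k|\F_t]=\int_{t_k}^t\tilde\gamma_s\,dw_s$. Then $y_{t_{k+1}-}=X_{k+1}$, so $y$ is continuous. Thus $(y,z)$ is a pair as in Lemma \ref{lem:stab}, with $a=0$ and $\beta=\gamma+\tilde\gamma$. We compare it with the pair $(x,x)$.

By \eqref{eq:gamma} and $3\rho+1\le4\rho$, we have $|\gamma_t|\le Kn^{-1}\zeta_k^c$. Hence
\[
E\int_0^T|\gamma_t|^pdt\le Kn^{-p}E\sum_{k<N}h_k\le Kn^{-p}.
\]
By the Burkholder--Davis--Gundy inequality and \eqref{eq:burk},
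\[
\Big\|\Big(\int_0^T|\tilde\gamma_t|^2dt\Big)^{1/2}\Big\|_p\le K\eta\|N\|_{p/2}^{1/2}+K\eta\|(\zeta^*)^c\|_p\le Kn^{-1}.
\]
Next, \eqref{eq:jump}, Doob's inequality and Lemma \ref{lem:mom} give $\|\delta\|_{2p}\le Kn^{-3/2+\epsilon}$. By \eqref{eq:lip} and \eqref{eq:log}, $\|\Theta\|_{2p}\le K\log2n$. As $\ur\le n^{-3/4}$, the last two terms of $S$ have $\mathcal L^p$ norm at most $Kn^{-9/8+\epsilon}$. Lemma \ref{lem:stab} completes the proof.
\end{proof}

\section{Lower Bounds}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}(i)]
For $0<\alpha<1$, let $\mathcal C\subset[0,1]$ be the two-branch Cantor set with ratio $2^{-1/\alpha}$, and let $\mu$ be its natural probability measure. For $\alpha=0$ take $\mathcal C=\{0\}$ with the point mass, and for $\alpha=1$ take $\mathcal C=[0,1]$ with Lebesgue measure. The function $b(x)=-\mu((-\infty,x])$ is bounded, non-increasing and $\alpha$-H\"older, so A-1 to A-6 hold. The $r$-neighbourhood of $\mathcal C$ has length at most $Kr^{1-\alpha}$ for $r\le2$.

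Let $h=1/(4n)$. Let $f$ be a mollification of $b$ at scale $\varepsilon\le h^{1/2}$, and let $y$ solve the equation with drift $f$. Since $b(u+\varepsilon)\le f(u)\le b(u-\varepsilon)$, we have $|x_1-y_1|\le\varepsilon$. It therefore suffices to prove the bound for $y_1$, uniformly in $\varepsilon$.

Choose $n$ intervals $I_k=[kh,(k+1)h]\subset[1/2,1]$ with no $s_i$ in their interiors. Sums below run over these $k$. Let $H_k$ be the tent function on $I_k$ of height $h^{1/2}/2$, and put
\[
Z_k=\int_0^1H_k'\,dw,\qquad G_k=\{\dist(y_{kh},\mathcal C)\le2h^{1/2}\},\qquad Y=\sum_k1_{G_k}Z_k .
\]
The variable $Z_k$ is standard normal and independent of $w-Z_kH_k$. The latter process determines $G_k$ and all the $w_{s_i}$. We may assume that $F=F(w_{s_1},\dots,w_{s_n})$ is square integrable. Then $E[FY]=0$, and so
\begin{equation}\label{eq:dual}
\|y_1-F\|_2\ge|E[y_1Y]|/\|Y\|_2 .
\end{equation}
Given $\F_{kh}$, with probability at least $K^{-1}$ the process $y$ moves by at most $2h^{1/2}$ during $I_k$. The expected local times of $y$ are uniformly bounded by Tanaka's formula. Hence
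\begin{equation}\label{eq:Y}
EY^2=\sum_kP(G_k)\le\frac KhE\int_0^11_{\{\dist(y_t,\mathcal C)\le4h^{1/2}\}}dt\le Kh^{-\frac{1+\alpha}2}.
\end{equation}

The derivative of $y_1$ with respect to $Z_k$ is $\int_0^1\exp(\int_s^1f'(y_u)du)f'(y_s)H_k(s)\,ds$, and $f'\le0$. Gaussian integration by parts gives $-E[y_1Y]\ge h^{1/2}E[e^{-\ell(y)}S(y)]$, where
\[
\ell(y)=\int_0^1|f'(y_s)|\,ds,\qquad S(y)=h^{-1/2}\sum_k1_{G_k}\int_{I_k}|f'(y_s)|H_k(s)\,ds\le\ell(y).
\]
Write $\ell$ and $S$ for these functionals evaluated at $w$. It\^o's formula gives $\int_0^1f(w)\,dw=\int_0^{w_1}f+\ell/2$. So $E\ell^2\le K$, and the Girsanov density of $y$ with respect to Wiener measure is at least $e^{-|w_1|-1/2}$. Thus
\[
-E[y_1Y]\ge K^{-1}h^{1/2}E[Se^{-|w_1|-\ell}].
\]
The function $|f'|$ is a probability density supported within $h^{1/2}$ of $\mathcal C$. For $u$ in its support, $|u'-u|\le h^{1/2}$ and $s$ in the middle half of $I_k$, the density of $(w_{kh},w_s)$ at $(u',u)$ is at least $K^{-1}h^{-1/2}$. Consequently $ES\ge K^{-1}nh\ge K^{-1}$. For a sufficiently large constant $\lambda$,
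\[
E[Se^{-|w_1|-\ell}]\ge e^{-\lambda}\big(ES-E[\ell1_{\{|w_1|+\ell>\lambda\}}]\big)\ge K^{-1}.
\]
So $|E[y_1Y]|\ge K^{-1}h^{1/2}$, and \eqref{eq:dual} and \eqref{eq:Y} give the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}(ii)]
\emph{The equation.} Put $\beta=2\alpha/(1+\alpha)\in[1/2,1)$, and let $\varepsilon\in(0,1)$ be fixed later. For $j\ge1$ let
\[
\ell_j=2^{-4^j},\qquad r_j=\ell_j^{2-\beta},\qquad u_j=10j/\varepsilon .
\]
Let $\vartheta$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
\begin{gather*}
f_j(u)=\varepsilon\ell_j^\beta\sin\Big(\frac{u-u_j}{\ell_j}\Big)\vartheta(\varepsilon(u-u_j)),\qquad\psi_j(v)=K_0\ell_j^{2\beta-2}\int_0^v1_{\{r_j<|s|<2r_j\}}ds,\\
b_j(u,v)=\big(-vf_j'(u)\vartheta(v/r_j),\ f_j(u)\vartheta(v/r_j)-\psi_j(v)\big),\qquad b=\sum_jb_j .
\end{gather*}
Let $\xi=(u_j,0)$ with probability $2^{-j}$, so that all moments of $\xi$ are finite.

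Each $b_j$ is bounded by $K\ell_j^\beta$ and has Lipschitz constant at most $K\ell_j^{2\beta-2}$. Since $\sum_j\min(\ell_j^\beta,s\ell_j^{2\beta-2})\le Ks^\alpha$, the drift $b$ is bounded and $\alpha$-H\"older. Next, $|\partial_ub_j^1|\le K$. Almost everywhere outside the set $\{r_j<|v|<2r_j\}$, both $\partial_vb_j^1+\partial_ub_j^2$ and $\partial_vb_j^2$ vanish. On that set,
\[
|\partial_vb^1_j+\partial_ub^2_j|\le K\ell_j^{\beta-1},\qquad\partial_vb^2_j\le(K-K_0)\ell_j^{2\beta-2},
\]
with $K$ independent of $K_0$. For large $K_0$, the symmetric part of $Db_j$ is therefore at most $KI$. It is non-positive when $|u-u_j|>2/\varepsilon$. The strips $|u-u_j|\le2/\varepsilon$ are disjoint, so A-3 holds. Thus A-1 to A-5 hold, and the equation has a unique solution $x=(u,v)$.

\emph{Reduction to an integral.} Condition on $\xi=(u_j,0)$ and write $\ell=\ell_j$. Put
\[
\varphi_t=\frac{u_t-u_j}\ell,\qquad V_t=\frac{v_t}{\varepsilon\ell^{1+\beta}},\qquad S=\frac1\ell\int_0^1\sin(w_t/\ell)\,dt .
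\]
Let $\tau$ be the exit time of $x$ from $\{|u-u_j|<1/\varepsilon,\ |v|<r_j\}$. Before $\tau$, the drift of $u$ is at most $\varepsilon\ell$ in modulus, so $|\varphi_t-w_t/\ell|\le\varepsilon$ for $t\le\tau\wedge1$. The drift of $v$ is $\varepsilon\ell^\beta\sin\varphi_t+O(\ell^{4\beta})$, the error coming from the $\psi_i$ with $i>j$. It\^o's formula for $\sin\varphi_t$ and for $\sin(w_t/\ell)$ gives, for $t\le\tau\wedge1$,
\[
V_t=2\int_0^t\cos\varphi_s\,dw_s+o(1),\qquad S=2\int_0^1\cos(w_s/\ell)\,dw_s+o(1).
\]
The errors tend to zero uniformly as $j\to\infty$. An exit through $|v|=r_j$ requires $|V|\ge1/\varepsilon$, because $\beta\ge1/2$. By Doob's inequality and It\^o's isometry, for all large $j$,
\begin{equation}\label{eq:VS}
P(|V_1-S|>\varepsilon^{1/2})\le K_1\varepsilon,
\end{equation}
where $K_1$ is an absolute constant.

\emph{The integral cannot be recovered.} Let $n=2^{-j-3}\ell^{-2}$ and consider a method with at most $n$ evaluations on average. Conditionally on $\xi=(u_j,0)$, it makes at most $\ell^{-2}/2$ evaluations with probability at least $3/4$. After it stops, reveal also the values $w_{i\ell^2}$, $i\le\ell^{-2}$. Given all these data, $w$ consists of independent Brownian bridges between consecutive observation points. This standard fact follows by induction on the number of evaluations. Hence $S$ is conditionally a sum of $\ell^{-2}$ independent terms, one for each cell of length $\ell^2$, and each is bounded by $\ell$.

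Call a cell good if it contains no observation point in its interior and the increment of $w$ over it is at most $4\ell$ in modulus. By Markov's inequality, with probability at least $1/2$ there are at least $\ell^{-2}/4$ good cells. The term belonging to a good cell has the form $\ell\int_0^1\sin(a+a't+B_t)\,dt$, with $B$ a standard Brownian bridge and $|a'|\le4$. By compactness and periodicity, its variance is at least an absolute constant times $\ell^2$.

So, with probability at least $1/2$, the conditional variance of $S$ is bounded below by an absolute constant. Its conditional fourth central moment is always bounded above by one. The Paley--Zygmund inequality, applied conditionally to $(S-\hat S)^2$, gives an absolute constant $c_1>0$ such that
\[
P(|S-\hat S|\ge c_1)\ge c_1
\]
for every function $\hat S$ of the data.

Fix $\varepsilon$ with $\max(\varepsilon^{1/2},K_1\varepsilon)\le c_1/2$, and let $\hat S$ be the second component of $\hat x$ divided by $\varepsilon\ell^{1+\beta}$. Using \eqref{eq:VS} and removing the conditioning, we obtain for large $j$
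\[
E|x_1-\hat x|^2\ge K^{-1}2^{-j}\ell^{2+2\beta}\ge K^{-1}8^{-j}n^{-1-\beta}.
\]
Since $4^j\le K\log n$ and $\frac{1+\beta}2=\frac{1+3\alpha}{2+2\alpha}$, the proof is complete.
\end{proof}

\end{document}
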